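# Schrödinger semigroups on Morrey spaces: the full scale and sharp thresholds for critical potentials

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cholewa and Rodríguez-Bernal solved $u_t+A_0^\mu u=Vu$ in the Morrey space $M^{p,\ell}$ for $V\in M^{p_0,\ell_0}$, assuming $\ell_0/p_0<2m\mu$ and $\ell\le\ell_0$. We treat all values of the four exponents. For subcritical potentials the condition $\ell\le\ell_0$ is unnecessary. For critical potentials, $\ell_0/p_0=2m\mu$, we prove a pointwise heat kernel bound. We then determine, up to constants independent of $(p,\ell)$, how small $V$ must be for the semigroup to be bounded on $M^{p,\ell}$. This threshold changes its form at $\ell=\ell_0$. For supercritical potentials no uniform bound holds.

## 1. Introduction

Let $A$ be the Fourier multiplier on $\mathbb R^N$ with a symbol $\mathfrak a$ that is even, homogeneous of degree $\alpha>0$, and smooth and positive away from $0$. This includes the operators $A_0^\mu$ of [CR1], with $\alpha=2m\mu$. We study
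$$u_t+Au=Vu,\qquad u(0)=u_0. \tag{1}$$

For $1\le p\le\infty$ and $0<\ell\le N$, the space $M^{p,\ell}$ has the norm
$$\|u\|_{p,\ell}=\sup_{x,r}r^{(\ell-N)/p}\|u\|_{L^p(B(x,r))}.$$
Thus $M^{p,N}=L^p$ and $M^{\infty,\ell}=L^\infty$. For $0\le \lambda\le N$, let $\mathcal M^\lambda$ be the space of complex Radon measures with $\sup_{x,r} r^{\lambda-N}|\nu|(B(x,r))<\infty$. Hölder's inequality gives $M^{p,\ell}\subset\mathcal M^{\ell/p}$.

Call $(q,s)$ *admissible* for $(p,\ell)$ if $1\le q\le\infty$, $0<s\le\ell$ and $s/q\le\ell/p$. Put
$$\theta=\frac1\alpha\Big(\frac\ell p-\frac sq\Big),\qquad \kappa_0=\frac{\ell_0}{\alpha p_0}.$$

### Previous results

The main theorem of [CR1] (Theorem 7.2) assumes $V\in M^{p_0,\ell_0}$, $\kappa_0<1$ and $\ell\le\ell_0$. It gives a semigroup on $M^{p,\ell}$ that maps into $M^{q,s}$ with norm at most $Ce^{\omega t}t^{-\theta}$. Analyticity, and the value $\omega=C\|V\|^{1/(1-\kappa_0)}$, are obtained under further restrictions on the exponents. The sequel [CR2] builds on this existence theory under the same two hypotheses.

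The following results are also relevant.

- For $(-\Delta)^{\alpha/2}$ and real Kato class potentials, kernel bounds of the free type hold [DDY, HWZD]. Critical potentials need not be in the Kato class.
- The special potentials $c|x|^{-\beta}$ are treated in Morrey spaces in [CR3]. For the Hardy potential and $\alpha\le2$, sharp kernel bounds are known [LS, MS, BGJP].
- For $-\Delta$ and a potential with form bound less than $1$, there is an $L^p$ theory under a smallness condition of order $\min\{1/p,1/p'\}$; see [LSV].
- Small critical Morrey perturbations of second order operators occur in the stability theory of [KY, Z].
- For Green's functions, exponential bounds for general form-bounded potentials are proved in [FNV].

### Results

Fix a sector $\Sigma=\{z\ne0:|\arg z|\le\vartheta\}$, with $\vartheta\in(0,\pi/2)$ arbitrary. Constants $c,C$ depend only on $A$, $\Sigma$ and the exponents of the potentials. Constants $C'$ may also depend on $p,\ell,q,s$.

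The operators $S_V(z)$ are defined by the Dyson series (5) below. We call $S_V$ an *analytic solution semigroup* on $X$ if:

- the series converges absolutely a.e. for every $u_0\in X$;
- $S_V$ is a semigroup with a sectorial generator (not necessarily densely defined), and is holomorphic in $\mathcal L(X)$ in the interior of $\Sigma$;
- $u(t)=S_V(t)u_0$ satisfies $u(t)-S_0(t)u_0\to0$ in $L^1_{\rm loc}$ as $t\to0$, and
$$u(t)=S_0(t)u_0+\int_0^tS_0(t-\tau)Vu(\tau)\,d\tau. \tag{2}$$

In Theorems 1–3 the potentials may be complex, and $M^{1,\ell}$ may be replaced by $\mathcal M^\ell$ as the space of data.

**Theorem 1 (subcritical potentials).** Let $V=\sum_iV_i$ be a finite sum with $V_i\in\mathcal M^{\lambda_i}$ and $\kappa_i=\lambda_i/\alpha<1$. Put $\omega=C\sum_i\|V_i\|^{1/(1-\kappa_i)}$. Then $S_V$ is an analytic solution semigroup on every $M^{p,\ell}$. For all admissible $(q,s)$:

(a) $\|S_V(z)\|_{M^{p,\ell}\to M^{q,s}}\le Ce^{\omega|z|}|z|^{-\theta}$ for $z\in\Sigma$.

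(b) If $\tilde V=\sum_i\tilde V_i$ is another such potential, then
$$\|S_V(t)-S_{\tilde V}(t)\|_{M^{p,\ell}\to M^{q,s}}\le Ce^{C(\omega+\tilde\omega)t}\,t^{-\theta}\sum_it^{1-\kappa_i}\|V_i-\tilde V_i\|.$$

(c) If moreover $V\in M^{p_0,\ell_0}$, $p\le p_0$ and $\ell/p\ge\ell_0/p_0$, then (1) holds for $t>0$ with every term in $M^{p,\ell}$.

This removes the condition $\ell\le\ell_0$ from [CR1], together with the restrictions on analyticity, growth and continuous dependence. For $(-\Delta)^{\alpha/2}$ and real functions $V$, boundedness on all $M^{p,\ell}$ could also be deduced from [DDY, HWZD].

The main new results are the next three theorems. In them $\|V\|=\|V\|_{p_0,\ell_0}$, and
$$P_t(x)=\frac{t}{(t^{1/\alpha}+|x|)^{N+\alpha}}.$$

**Theorem 2 (critical heat kernel bound).** Let $\kappa_0=1$, $p_0>1$ and $\|V\|\le c$. For $z\in\Sigma$ and $t=|z|$, the kernel of $S_V(z)$ satisfies
$$|K(z,x,y)|\le CP_t(x-y)\,w_t(x)\,w_t(y),\qquad w_t(x)=\exp\Big(C\int_{|x-y|<t^{1/\alpha}}\frac{|V(y)|\,dy}{|x-y|^{N-\alpha}}\Big).$$

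Define
$$\Gamma(p,\ell)=\begin{cases}(\ell_0-\ell/p)^{1-1/p_0},&\ell\le\ell_0,\\ 1-1/p,&\ell>\ell_0.\end{cases}$$

**Theorem 3 (critical potentials).** Let $\kappa_0=1$ and $p_0>1$, and let $(q,s)$ be admissible for $(p,\ell)$. Assume $q<\infty$ and $\Gamma(p,\ell)>0$. Put
$$\varepsilon=c\min\{s/q,\ \Gamma(p,\ell)\}\quad\text{if }\ell_0<N,\qquad \varepsilon=c\quad\text{if }\ell_0=N.$$
If $\|V\|\le\varepsilon$, then $S_V$ is an analytic solution semigroup on $M^{p,\ell}$, and
$$\|S_V(z)\|_{M^{p,\ell}\to M^{q,s}}\le C'|z|^{-\theta}\qquad(z\in\Sigma).$$
If $\|V\|,\|\tilde V\|\le\varepsilon/2$, then the same norm of $S_V(z)-S_{\tilde V}(z)$ is at most $C'|z|^{-\theta}\|V-\tilde V\|$.

To state sharpness, let $L_c^\infty$ denote the bounded functions with compact support. Let $\varepsilon^*(p,\ell)$ be the supremum of those $\varepsilon\ge0$ for which
$$\sup\big\{\|S_V(1)\|_{\mathcal L(M^{p,\ell})}:\ V\in L_c^\infty\text{ real},\ \|V\|\le\varepsilon\big\}<\infty.$$

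**Theorem 4 (classification).** The threshold is as follows. The constants in $\asymp$ are independent of $(p,\ell)$.

| Class of potentials | $\varepsilon^*(p,\ell)$ |
|---|---|
| $\kappa_0<1$ | $\infty$ |
| $\kappa_0=1$, $p_0>1$, $\ell_0<N$ | $\asymp\min\{\ell/p,\ \Gamma(p,\ell)\}$ |
| $\kappa_0=1$, $p_0>1$, $\ell_0=N$ | $0$ on $L^1$ and $L^\infty$; $\asymp1$ otherwise |
| $\kappa_0=1$, $p_0=1$ | $0$ |
| $\kappa_0>1$ | $0$ |

In the second row, whenever $\varepsilon^*(p,\ell)<\varepsilon\le c$, there is a single real $V$ with $\|V\|\le\varepsilon$ for which $S_V(1)$ is unbounded on $M^{p,\ell}$.

Thus, in the second row, smallness of $V$ suffices exactly when $1<p<\infty$, or $p=1$ and $\ell<\ell_0$. As $p\downarrow1$, the threshold has order $(p-1)^{1-1/p_0}$ for $\ell=\ell_0$, but order $p-1$ for every $\ell>\ell_0$. None of the proofs uses positivity of the heat kernel.

### Two quoted results

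**(FP)** Let $1<p_0\le N/\alpha$. The operator $f\mapsto\int|\cdot-y|^{\alpha-N}f(y)|V(y)|\,dy$ has norm at most $C\|V\|_{p_0,\alpha p_0}$ on $L^2(|V|dx)$. This is the $TT^*$ form of the Fefferman–Phong inequality; see [F], and [SW] for general $\alpha$.

**(FNV)** Let $G$ be a symmetric kernel with values in $(0,\infty]$ such that $1/G$ satisfies a quasi-triangle inequality. Let $Tf=\int G(\cdot,y)f(y)\,d\nu(y)$, where $\nu\ge0$ is $\sigma$-finite. If $\|T\|_{L^2(\nu)\to L^2(\nu)}\le1/2$, then $\sum_{n\ge0}T^n1\le e^{CT1}$ everywhere. Here $C$ depends only on the quasi-triangle constant. This is [FNV, Theorem 3.1], whose proof uses only an upper bound for $\|T\|$.

## 2. Kernel estimates

Let $H_z=\mathcal F^{-1}e^{-z\mathfrak a}$ be the free kernel.

**Lemma 5.** For $z\in\Sigma$ and $t/2\le|z|\le t$ we have $|H_z|\le C_0P_t$. Moreover, for $\varphi\in C_c^\infty$,
$$\|A\varphi\|_\infty\le Cr^{-\alpha}\max_{|\zeta|\le\lfloor\alpha\rfloor+1}r^{|\zeta|}\|\partial^\zeta\varphi\|_\infty\qquad(r>0),\tag{3}$$
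$$|A\varphi(x)|\le C\int|x-y|^{-N-\alpha}|\varphi(y)|\,dy\qquad(x\notin\operatorname{supp}\varphi).\tag{4}$$

*Proof.* Take $\psi\in C_c^\infty(\mathbb R^N\setminus0)$ with $\sum_{j\in\mathbb Z}\psi(2^{-j}\xi)=1$, and $\chi\in C_c^\infty$ equal to $1$ near $0$. By scaling, assume $t=1$, and fix $M>N+\alpha$. The derivatives of $\psi(\xi)(e^{-z\mathfrak a}-\chi)(2^j\xi)$ are $O(\min\{2^{j\alpha},2^{-jM}\})$. Hence
$$|H_z(x)|\le|\mathcal F^{-1}\chi(x)|+C\sum_j\frac{\min\{2^{j\alpha},2^{-jM}\}\,2^{jN}}{(1+2^j|x|)^M}\le CP_1(x).$$

Next, $A\varphi=\sum_j2^{j(N+\alpha)}\Psi(2^j\cdot)*\varphi$, where $\Psi=\mathcal F^{-1}(\mathfrak a\psi)$ is a Schwartz function with vanishing moments. By Taylor's formula, the $j$th term is at most $C2^{j\alpha}\min\{1,(2^jr)^{-\lfloor\alpha\rfloor-1}\}$ times the maximum in (3). Summing gives (3). The bound $\sum_j2^{j(N+\alpha)}|\Psi(2^jx)|\le C|x|^{-N-\alpha}$ gives (4). ∎

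Write $x_0=x$ and $x_{n+1}=y$. Define $S_V(z)$ by the kernel $K=\sum_{n\ge0}K_n$, where $K_0=H_z(x-y)$ and
$$K_n(z,x,y)=z^n\int_{\substack{\tau_i>0\\ \tau_0+\dots+\tau_n=1}}\int\prod_{i=0}^nH_{z\tau_i}(x_i-x_{i+1})\,V(dx_1)\cdots V(dx_n)\,d\tau_1\cdots d\tau_n.\tag{5}$$
This kernel is symmetric in $x,y$. The partial sums are the Picard iterates of (2). So $S_V$ is the usual semigroup when $V$ is bounded, and it is the semigroup of [CR1] under the hypotheses of that paper.

Define $K_n^*(t,x,y)$ by replacing $z^n$, $H_{z\tau_i}$, $V$ in (5) by $t^n$, $C_0P_{t\tau_i}$, $|V|$. Put $K^*=\sum_nK_n^*$. Its integrands dominate those of (5) for all $z\in\Sigma$ with $t/2\le|z|\le t$.

The next lemma is a many-step version of the 3P inequality used in [BJ, HWZD].

**Lemma 6.** Fix $t>0$ and $\omega\ge0$. Put
$$G=\int_0^te^{-\omega\tau}P_\tau\,d\tau,\qquad Tf=G*(f|V|).$$
There is a constant $D=D(A,\Sigma)$ such that
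$$K^*(t,x,y)\le De^{\omega t}P_t(x-y)W(x)W(y),\qquad W=\sum_{n\ge0}(DT)^n1.$$

*Proof.* Put $t_i=t\tau_i$. Choose $i$ that maximizes $t_i^{1/\alpha}+|x_i-x_{i+1}|$, and call the maximum $\rho$. Then $t^{1/\alpha}\le(n+1)^{1/\alpha}\rho$ and $|x-y|\le(n+1)\rho$. Consequently
$$P_{t_i}(x_i-x_{i+1})\le t\rho^{-N-\alpha}\le C^{n+1}P_t(x-y).$$

On the region where this $i$ is chosen, use $(t_j)_{j\ne i}$ as the time variables. Insert $1\le e^{\omega t}\prod_{j\ne i}e^{-\omega t_j}$, and let each $t_j$ range over $(0,t)$. With the $i$th factor removed, the integral splits into two independent chains. Thus
$$K_n^*\le D^{n+1}e^{\omega t}P_t(x-y)\sum_{i=0}^nT^i1(x)\,T^{n-i}1(y).$$
Now sum over $n$. ∎

**Proof of Theorem 2.** Here $\alpha<N$. Take $\omega=0$. Direct integration gives
$$G(x)\asymp\tilde G(x):=|x|^{\alpha-N}(1+t^{-1/\alpha}|x|)^{-2\alpha}.$$
The function $1/\tilde G$ is increasing and doubling in $|x|$, uniformly in $t$. So $1/\tilde G(x-y)$ satisfies a quasi-triangle inequality with a uniform constant.

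By (FP), the operator $f\mapsto C\tilde G*(f|V|)$, which dominates $DT$, has norm at most $1/2$ on $L^2(|V|dx)$ when $\|V\|\le c$. By (FNV),
$$W\le\exp(C\tilde G*|V|).$$
Since $\int_{B(x,r)}|V|\le C\|V\|r^{N-\alpha}$, the region $|x-y|\ge t^{1/\alpha}$ contributes at most $C\|V\|$ to $\tilde G*|V|(x)$. Hence $W\le Cw_t$, and
$$K^*(t,x,y)\le CP_t(x-y)w_t(x)w_t(y).\tag{6}$$
This proves the theorem. ∎

## 3. From kernels to semigroups

**Lemma 7.** Let $X$ be $M^{p,\ell}$ or $\mathcal M^\ell$. Suppose that the operator with kernel $K^*(t)$ has norm at most $C'e^{\omega t}$ on $X$ for all $t>0$. Then $S_V$ is an analytic solution semigroup on $X$.

*Proof.* The hypothesis gives absolute convergence and justifies the uses of Fubini's theorem below.

For $v\in L_c^\infty$, the function $z\mapsto\int vS_V(z)u_0$ is holomorphic by dominated convergence. These functionals norm $X$, and $S_V$ is locally bounded. Hence $S_V$ is holomorphic in operator norm.

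Let $S^{(n)}$ be the operator with kernel $K_n$. Split the time simplex according to the number of interaction times below $t'$, and use $H_\tau*H_{\tau'}=H_{\tau+\tau'}$. This gives
$$S^{(n)}(t+t')=\sum_{i=0}^nS^{(i)}(t)S^{(n-i)}(t'),$$
and the semigroup law follows. Separating the first factor in (5) gives (2).

The integral in (2), with $P_{t-\tau}$ in place of $H_{t-\tau}$, converges absolutely for a.e. $x$. Taking $t=2$ and one such $x$ shows that
$$\int_0^1\int P_1(y)|u(\tau,y)|\,|V|(dy)\,d\tau<\infty.$$
For a ball $B$ and $\tau\le1$ we have $\int_BP_\tau(x-y)\,dx\le C_BP_1(y)$. So the integral in (2) tends to $0$ in $L^1_{\rm loc}$, and $u(t)\to u_0$ in distributions.

If $u(t_0)=0$, then $u(t)=0$ for all $t>0$ by analyticity, and so $u_0=0$. Thus $S_V(t)$ is injective. Cauchy's formula gives an exponential bound for $\|tS_V'(t)\|$. An injective, differentiable semigroup with exponential bounds for $\|S(t)\|$ and $\|tS'(t)\|$ has a sectorial generator [L, Proposition 2.1.9]. ∎

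When $V$ is a function, dominated convergence also identifies $S_V(t)u_0$ as the a.e. limit of the solutions for the bounded potentials $V1_{\{|V|\le j\}}$.

In the rest of this section and in Section 4, $Q$ is a dyadic cube of side $r_Q$, and $R$ is a dyadic cube of side $1$. For data and solutions we use the norm $\sup_Qr_Q^{(\ell-N)/p}\|u\|_{L^p(Q)}$. It is equivalent to the original norm, with constants depending only on $N$. Put
$$\mathbb Ef=\sum_R\Big(\int_R|f|\Big)1_R.$$
By Hölder's inequality, $\|\mathbb Ef\|_{p,\ell}\le\|f\|_{p,\ell}$.

**Lemma 8.** If $(q,s)$ is admissible for $(p,\ell)$ and $w\ge0$, then
$$\|w\,(P_1*|f|)\|_{q,s}\le C\,\sup_R\|w1_R\|_{q,s}\;\|\mathbb Ef\|_{p,\ell}.$$

*Proof.* We have $P_1*|f|\le Cg$, where $g=\sum_{e\in\mathbb Z^N}P_1(e)\,\mathbb Ef(\cdot-e)$. The function $g$ is constant on each $R$, and $\|g\|_{p,\ell}\le C\|\mathbb Ef\|_{p,\ell}$.

Normalize so that $\|g\|_{p,\ell}=1=\sup_R\|w1_R\|_{q,s}$. Then $g\le1$, which settles the case $q=\infty$ and the cubes with $r_Q\le1$.

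For $r_Q\ge1$ we have $\int_Q(wg)^q\le\int_Qg^q$. The average of $g^q$ over $Q$ is at most $r_Q^{-\ell q/p}$ if $q\le p$, and at most $r_Q^{-\ell}$ if $q\ge p$. Both bounds are at most $r_Q^{-s}$. ∎

**Proof of Theorem 1.** Summing over dyadic annuli gives $P_\tau*|V_i|\le C\|V_i\|\tau^{-\kappa_i}$ everywhere. So in Lemma 6,
$$DT1\le C\sum_i\|V_i\|\omega^{\kappa_i-1}\le\tfrac12$$
for the stated $\omega$. Hence $W\le2$ and $K^*(t,x,y)\le Ce^{\omega t}P_t(x-y)$. Lemma 8 with $w=1$ and scaling give (a), and Lemma 7 applies.

For (b), let $\Delta=\sum_it^{1-\kappa_i}\|V_i-\tilde V_i\|$. If $\Delta\ge1$, use (a). Otherwise consider $\zeta\mapsto S_{V+\zeta(\tilde V-V)}(t)$ for $|\zeta|<1/\Delta$. Its series is dominated by the one for $|V|+|\tilde V-V|/\Delta$. It is therefore holomorphic and bounded by $Ce^{C\omega t}t^{-\theta}$. The Schwarz lemma at $\zeta=1$ gives (b).

For (c), Hölder's inequality gives $\|V1_R\|_{p,\ell}\le C\|V\|_{p_0,\ell_0}$. By Lemma 8 with $w=|V|$ and scaling, $z\mapsto Vu(z)$ is locally bounded in $M^{p,\ell}$. It is then holomorphic, as in Lemma 7. Formula (2) gives $Au=Vu-u_t$ in distributions, and the right side lies in $M^{p,\ell}$. ∎

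## 4. Proof of Theorem 3

The dilation $V\mapsto r^\alpha V(r\cdot)$ preserves $\|V\|$. So it suffices to estimate (6) at $t=1$. Assume $V\ne0$, and put
$$F=\frac{|V|}{\|V\|},\qquad a_Q=r_Q^{\alpha-N}\int_{3Q}F,\qquad Y_Q=\sum_{Q'\subset Q}a_{Q'}1_{Q'},\qquad Y=\sum_RY_R.$$
Since $\ell_0=\alpha p_0$, Hölder's inequality gives
$$a_Q^{p_0}\le Cr_Q^{\ell_0-N}\int_{3Q}F^{p_0}\le C.\tag{7}$$
Decomposing into dyadic annuli gives $w_1\le e^{\beta Y}$ with $\beta=C\varepsilon$. We shall prove
$$\sup_R\|e^{\beta Y}1_R\|_{q,s}\le C',\tag{8}$$
$$\|\mathbb E(e^{\beta Y}u)\|_{p,\ell}\le C'\|u\|_{p,\ell}.\tag{9}$$

These two bounds imply the theorem. Indeed, Lemma 8 then bounds $K^*(t):M^{p,\ell}\to M^{q,s}$ by $C't^{-\theta}$. The smallness condition for $(q,s)$ implies the one for the target $(p,\ell)$, so Lemma 7 applies. The Lipschitz bound follows from the Schwarz lemma as above, on the disc $|\zeta|<\varepsilon/(2\|V-\tilde V\|)$; it is trivial if this radius is at most $1$.

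We use a standard lemma of John–Nirenberg type.

**Lemma 9.** Let $c_Q\ge0$, let $\nu$ be a positive measure, and let $b\ge0$. Suppose that for all $Q\subset Q_0$,
$$\nu(Q)\le r_Q^b,\qquad\sum_{Q'\subset Q}c_{Q'}r_{Q'}^b\le\Lambda r_Q^b.$$
Then $Z=\sum_{Q\subset Q_0}c_Q1_Q$ satisfies
$$\int_{Q_0}e^{Z/(2\Lambda)}\,d\nu\le\nu(Q_0)+\Lambda^{-1}\sum_{Q\subset Q_0}c_Qr_Q^b.$$

*Proof.* We have $Z^n\le n!\sum_{Q_1\supset\dots\supset Q_n}c_{Q_1}\cdots c_{Q_n}1_{Q_n}$. Integrate, and sum over $Q_n,\dots,Q_2$ in turn. This gives $\int Z^nd\nu\le n!\,\Lambda^{n-1}\sum_{Q\subset Q_0} c_Qr_Q^b$ for $n\ge1$. Now sum the exponential series. ∎

**Step 1: (8) holds if $\beta\le cs/q$.** We have
$$\sum_{Q'\subset Q}a_{Q'}r_{Q'}^N\le Cr_Q^\alpha\int_{3Q}F\le Cr_Q^N.$$
Lemma 9 for Lebesgue measure gives $\int_Qe^{cY_Q}\le2|Q|$. If $r_Q=2^{-j}\le1$, then $Y\le Cj+Y_Q$ on $Q$ by (7). Therefore
$$r_Q^{s-N}\int_Qe^{q\beta Y}\le2\cdot2^{-js}e^{Cq\beta j}\le2.$$

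**Step 2: (9) holds if $p>1$ and $\beta\le c/p'$.** Apply Step 1 with $(p',N)$ in place of $(q,s)$. Hölder's inequality gives $\int_Re^{\beta Y}|u|\le C\|u\|_{L^p(R)}$, which implies (9). For $\ell_0<N$, this covers the cases $\ell>\ell_0$ and $p\ge2$.

**Step 3: (9) holds if $\ell\le\ell_0$, $p\le2$ and $\beta\le c\gamma^{1-1/p_0}$, where $\gamma=\ell_0-\ell/p>0$.**

Normalize $\|u\|_{p,\ell}=1$. Put $\nu=|u|^pdx$, or $\nu=|u|$ if $u$ is a measure. Fix $R$, and put $v_R=\int_{3R}F^{p_0}\le C$. We claim that
$$\Big(\int_Re^{\beta Y}|u|\Big)^p\le C'\big(\nu(R)+v_R\big).\tag{10}$$
Summing (10) over $R\subset Q$, with $r_Q\ge1$, gives the bound $C'(r_Q^{N-\ell}+r_Q^{N-\ell_0})\le 2C'r_Q^{N-\ell}$. So (10) implies (9).

*Large values of $F$.* For a parameter $\eta>0$, set
$$b_Q=r_Q^{\alpha-N}\int_{3Q}F\,1_{\{F>\eta r_Q^{-\alpha}\}},\qquad B=\sum_{Q\subset R}b_Q1_Q.$$
Then $a_Q\le3^N\eta+b_Q$. Since $\ell_0-\alpha=\alpha(p_0-1)>0$, for $Q\subset R$ we have
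$$\sum_{Q'\subset Q}b_{Q'}r_{Q'}^{N-\ell_0}\le3^N\int_{3Q}F\sum_{j:\,2^{j\alpha}<F/\eta}2^{j(\ell_0-\alpha)}\le C\eta^{1-p_0}\int_{3Q}F^{p_0}.\tag{11}$$
Also $\nu(Q)\le r_Q^{N-\ell}\le r_Q^{N-\ell_0}$. So Lemma 9 applies with $b=N-\ell_0$ and $\Lambda=C\eta^{1-p_0}$. It gives
$$\int_Re^{2p\beta B}\,d\nu\le\nu(R)+Cv_R,\qquad\text{provided }\beta\le c\eta^{p_0-1}.\tag{12}$$

*The last scale at which $a_Q$ is large.* Let $\delta=\gamma/(4p_0)$. Let $E_j$ be the union of the cubes $Q\subset R$ with $r_Q=2^{-j}$ and $a_Q>2^{-j\delta}$. By (7), there are at most $Cv_R2^{j(N-\ell_0+\gamma/4)}$ such cubes. Each satisfies $\int_Q|u|\le2^{-j(N-\ell/p)}$. Hence
$$\int_{E_j}|u|\le Cv_R2^{-3j\gamma/4}\le Cv_R^{1/p}2^{-3j\gamma/4}.\tag{13}$$

By the Borel–Cantelli lemma, $|u|$-a.e. $x\in R$ lies in only finitely many $E_j$. If $x$ lies in none, then $Y(x)\le\sum_{i\ge0}2^{-i\delta}=C'$. If $E_j$ is the last one containing $x$, then
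$$Y(x)\le3^N\eta(j+1)+B(x)+C'.$$

By Cauchy–Schwarz, Hölder, (12) and (13),
$$\int_{E_j}e^{\beta B}|u|\le\Big(\int_{E_j}|u|\Big)^{1/2}\Big(\int_Re^{2p\beta B}d\nu\Big)^{1/(2p)}\le C2^{-3j\gamma/8}\big(\nu(R)+v_R\big)^{1/p}.$$
Consequently
$$\int_Re^{\beta Y}|u|\le C'\big(\nu(R)+v_R\big)^{1/p}\Big(1+\sum_{j\ge0}e^{3^N\beta\eta(j+1)}2^{-3j\gamma/8}\Big).$$
The series converges if $\beta\eta\le c\gamma$. Choose $\eta=\gamma^{1/p_0}$. Then this condition and the one in (12) both become $\beta\le c\gamma^{1-1/p_0}$. This proves (10), and completes the case $\ell_0<N$.

**Step 4: the case $\ell_0=N$.** Now (11) gives $B\le\Lambda$ pointwise. So the inequality in (12) holds, up to the factor $e^{2p\beta\Lambda}$, for all $\beta$, $\eta$ and $p<\infty$. Choosing $\eta=c\gamma/\beta$ in Step 3 proves (9) for every $\beta$, with a constant depending on $\beta$.

Apply this with $u=1_R$ and $(p,\ell)=(2,N)$, and rescale. We obtain $\int_Qe^{\beta Y_Q}\le C_\beta|Q|$ for all $\beta$ and all $Q$. On a cube of side $2^{-j}\le 1$ we have $Y\le3^N\eta j+\Lambda+Y_Q$. Choose $\eta$ with $3^Nq\beta\eta\le s\log2$. Then (8) follows as in Step 1. So only the smallness required by Theorem 2 is needed. ∎

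## 5. Proof of Theorem 4

The lower bounds for $\varepsilon^*$ follow from Theorems 1 and 3. We prove the upper bounds. Write $X=M^{p,\ell}$, again with the norm defined by balls. Note that $L^1\cap L^\infty\subset X$ and $\int P_1|v|\le C\|v\|_X$.

### 5.1. Cantor sets

For each $k\in(0,N]$ there is a compact set $E\subset[0,1]^N$ such that $d=\operatorname{dist}(\cdot,E)$ satisfies
$$|\{d\le r\}\cap B(x,\rho)|\le Cr^k\rho^{N-k}\quad(r\le\rho),\qquad|\{d\le r\}|\ge cr^k\quad(r\le1).\tag{14}$$
The constants depend only on $N$.

To construct $E$, let $\tau=1-k/N$. Take the $N$th power of the set of numbers whose $j$th binary digit is free when $\lfloor j\tau\rfloor>\lfloor(j-1)\tau\rfloor$, and is $0$ otherwise. Each cube of generation $j$ in this construction meets $E$ and contains $\asymp2^{(j'-j)(N-k)}$ cubes of generation $j'\ge j$. This gives (14). For $k=N$ we have $E=\{0\}$.

Choose $\varphi_j\in C_c^\infty$ with $0\le\varphi_j\le1$, equal to $1$ on $\{d\le2^{-j-1}\}$, supported in $\{d\le2^{-j}\}$, and satisfying $|\partial^\zeta\varphi_j|\le C_\zeta2^{j|\zeta|}$. By (3), and by (4) and (14) summed over annuli,
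$$|A\varphi_j|\le C2^{j\alpha}\ \text{ everywhere},\qquad|A\varphi_j|\le C2^{-jk}d^{-\alpha-k}\ \text{ where }d\ge2^{1-j}.\tag{15}$$

### 5.2. Negative eigenvalues

Suppose that $V\in L_c^\infty$ is real and that $\int gAg<\int Vg^2$ for some real $g\in C_c^\infty$. Since $V$ is relatively compact, $A-V$ has an eigenvalue $-\lambda<0$ in $L^2$. An eigenfunction $\psi$ satisfies
$$\psi=(A+\lambda)^{-1}V\psi\in L^1,\qquad\psi=e^{-\lambda}S_V(1)\psi\in L^\infty.$$
So $\psi\in X$. The potentials $V_r=r^\alpha V(r\cdot)$ therefore satisfy
$$\|S_{V_r}(1)\|_{\mathcal L(X)}\ge e^{\lambda r^\alpha},\qquad\|V_r\|=r^{\alpha(1-\kappa_0)}\|V\|.$$
Let $r\to\infty$. We get $\varepsilon^*=0$ if $\kappa_0>1$, and $\varepsilon^*\le\|V\|$ if $\kappa_0=1$. Fixing one such $V$ shows that
$$\varepsilon^*\le C\quad\text{if }\kappa_0=1.\tag{16}$$

Now let $p_0=1$ and $\ell_0=\alpha$. Take $k=\alpha$ and
$$g=\sum_{j=0}^n\varphi_j,\qquad V=\delta2^{n\alpha}1_{\{d\le2^{-n-1}\}}.$$
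By (14), $\|V\|\le C\delta$ and $\int Vg^2\ge c\delta n^2$. By (14) and (15), $|\int\varphi_iA\varphi_j|\le C2^{-\alpha|i-j|}$, so $\int gAg\le Cn$. Taking $n$ large gives $\varepsilon^*\le C\delta$ for every $\delta>0$. Hence $\varepsilon^*=0$.

### 5.3. Potentials with a prescribed solution

From now on $\kappa_0=1$ and $p_0>1$. Suppose that $0<\varepsilon<\varepsilon^*$. By scaling, there is $M$ such that
$$\|S_V(t)\|_{\mathcal L(X)}\le M\quad\text{for all }t>0\text{ and all real }V\in L_c^\infty\text{ with }\|V\|\le\varepsilon.$$

For such a $V$, let $h\in C_c^\infty$, $\sigma>0$ and $f=(A+\sigma-V)h$. In $L^2$,
$$h=e^{-\sigma T}S_V(T)h+\int_0^Te^{-\sigma t}S_V(t)f\,dt.$$
Pair this with $u\in L_c^\infty$, let $T\to\infty$, and use the symmetry of the kernel. This gives
$$\|h\|_X\le\frac M\sigma\|f\|_X,\qquad\Big|\int hu\Big|\le\frac M\sigma\|u\|_X\sup_{\|v\|_X\le1}\int|fv|.\tag{17}$$

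We choose $h$ first and then define $V$ from it. Let $\ell_0\le k\le N$, $0<\sigma\le\sigma_0:=\min\{1,\alpha/2\}$ and $n\ge1$. Put $\Omega=\{d\le2\}$ and $d_n=\max\{d,2^{-n}\}$. Fix $0\le\chi\in C_c^\infty$ equal to $1$ on $[-2,3]^N$. Define
$$g=\sigma\sum_{j=0}^n2^{j\sigma}\varphi_j,\qquad h=\chi+g,\qquad V=1_\Omega\,\frac{Ag+\sigma g}{1+g}.$$
Then $f=(A+\sigma)\chi+1_{\Omega^c}Ag$. Since $\|g\|_1\le C$, (3) and (4) give $|f|\le CP_1$.

The inequality $2^\sigma-1\le\sigma$ implies $1+\sigma\sum_{0\le j<i}2^{j\sigma}\ge2^{i\sigma}$. Hence
$$h=1+g\ge\tfrac12d_n^{-\sigma}\quad\text{on }\Omega.$$
Sum (15) separately over $2^j<2/d$ and $2^j\ge2/d$, using $k-\sigma\ge\alpha/2$. This gives $|Ag|\le C\sigma d_n^{-\alpha-\sigma}$. Therefore
$$|V|\le C\sigma d_n^{-\alpha}1_\Omega.$$
If $k>\ell_0$, then (14) gives $\int_{B(x,\rho)}d^{-\ell_0}\le C\rho^{N-\ell_0}/(k-\ell_0)$. If $k=\ell_0=N$, then $\int_\Omega d_n^{-N}\le Cn$. Thus
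$$\|V\|\le C_1\sigma(k-\ell_0)^{-1/p_0}\quad(k>\ell_0),\qquad\|V\|\le C_1\sigma n^{1/p_0}\quad(k=\ell_0=N).\tag{18}$$

Let $u_n=1_{\{d\le2^{-n}\}}$, so that $h\ge\frac122^{n\sigma}u_n$. Whenever the bound in (18) is at most $\varepsilon$, (17) yields
$$2^{n\sigma}\|u_n\|_X\le CM/\sigma,\tag{19}$$
$$2^{n\sigma}\|u_n\|_1\le(CM/\sigma)\|u_n\|_X.\tag{20}$$

**The case $\ell_0=N$.** Take $k=N$ and $\sigma=\varepsilon C_1^{-1}n^{-1/p_0}$, with $n$ large. Use (19) if $X=L^\infty$, and (20) if $X=L^1$. In both cases $\sigma2^{n\sigma}\le CM$. This fails as $n\to\infty$, because $p_0>1$. So $\varepsilon^*=0$ on these two spaces. Together with (16), this proves the third row of the table.

In the rest of the proof $\ell_0<N$.

**The bound $\varepsilon^*\le C\ell/p$.** Take $k=N$. Then $\|u_n\|_X\ge c2^{-n\ell/p}$, so (19) fails for large $n$ if $\sigma>\ell/p$. Hence $\varepsilon\le C\sigma$ for every $\sigma\in(\ell/p,\sigma_0]$. If this interval is empty, use (16).

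**The bound $\varepsilon^*\le C\Gamma$ for $\ell\le\ell_0$.** Let $\gamma=\ell_0-\ell/p\ge0$. By (16), we may assume that $\gamma<\gamma_0:=\min\{\sigma_0/2,N-\ell_0\}$. For $\gamma'\in(\gamma,\gamma_0)$, take
$$k=\ell_0+\gamma',\qquad\sigma=2\gamma'.$$
Since $k\ge\ell$, (14) gives $\|u_n\|_X\le C2^{-n\ell/p}$ and $\|u_n\|_1\ge c2^{-nk}$. As $\sigma>k-\ell/p$, (20) fails for large $n$. By (18), $\varepsilon\le2C_1(\gamma')^{1-1/p_0}$. Now let $\gamma'\downarrow\gamma$.

**The bound $\varepsilon^*\le C/p'$ for $\ell>\ell_0$.** We may assume $p<\infty$. Take $k=N$ and a $\sigma$ for which the bound in (18) is at most $\varepsilon$. We show that $\sigma\le N/p'$. With (16), this proves the bound.

Fix $n$, and choose $b$ with $N/\ell<b<N/\ell_0$. For a large integer $L$, put
$$J=\lceil L^{b-1}\rceil,\qquad\rho=JL\asymp L^b,\qquad\mathcal Z=L\{1,\dots,J\}^N,\qquad\phi^\sharp=\sum_{e\in\mathcal Z}\phi(\cdot-e).$$
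Fix $\phi\in L_c^\infty$ and let $L$ be large. A ball of radius $r<L/4$ meets at most one translate of $\operatorname{supp}\phi$. A larger ball meets at most $C(\min\{r,\rho\}/L)^N$ of them. So for any exponents,
$$\|\phi^\sharp\|_{p,\ell}^p\le\max\big\{\|\phi\|_{p,\ell}^p,\ C\rho^\ell L^{-N}\|\phi\|_p^p\big\}.$$
Our choice of $b$ gives $\rho^{\ell_0}L^{-N}\to0$ and $\rho^\ell L^{-N}\to\infty$. Hence, for large $L$,
$$\|V^\sharp\|\le\varepsilon,\qquad\|u_n^\sharp\|_X\le C(\rho^{\ell-N}J^N)^{1/p}\|u_n\|_p.$$

The translates of $\operatorname{supp}h\supset\operatorname{supp}V$ are disjoint, so $(A+\sigma-V^\sharp)h^\sharp=f^\sharp$. By Hölder's inequality,
$$\int|f^\sharp v|\le C\sum_{e\in\mathbb Z^N}P_1(e)\int_{e+\mathcal Z+[0,1)^N}|v|\le CJ^{N/p'}\rho^{(N-\ell)/p}\|v\|_X.$$
Apply (17) to $V^\sharp$, $h^\sharp$ and $u_n^\sharp$. The powers of $\rho$ cancel, and we obtain
$$J^N\int hu_n\le(CM/\sigma)\,J^N\|u_n\|_p.$$
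Thus $2^{n(\sigma-N)}\le(CM/\sigma)2^{-nN/p}$ for all $n$, and so $\sigma\le N/p'$. The table is proved.

### 5.4. A single potential

Let $\varepsilon^*<\varepsilon\le c$. By the definition of $\varepsilon^*$ and truncation, there are real $V_j\in L_c^\infty$ with $\|V_j\|\le\varepsilon$, and $u_j,v_j\in L_c^\infty$, such that
$$\|u_j\|_X\le1,\qquad\|v_j\|_{X^*}\le1,\qquad\Big|\int v_jS_{V_j}(1)u_j\Big|\ge j.$$
Translate each triple so that its supports are at distance at least $L_j$ from those of all the other triples. Put $V=\sum_jV_j$.

A ball that meets $\operatorname{supp}V_j$ and another support has radius at least $L_j/2$. So $\|V\|\le\varepsilon$, provided that
$$\sum_j(L_j/2)^{\ell_0-N}\|V_j\|_{p_0}^{p_0}\le\varepsilon^{p_0}.$$
This holds for large $L_j$, since $\ell_0<N$.

Sorting the terms of (5) by the first occurrence of $V-V_j$ gives
$$\int v_j\big(S_V(1)-S_{V_j}(1)\big)u_j=\int_0^1\!\!\int\big(S_V(1-\tau)v_j\big)\,(V-V_j)\,S_{V_j}(\tau)u_j\,dx\,d\tau.$$
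Place the origin in $\operatorname{supp}u_j$. For $\tau\le1$, the kernel bound in the proof of Theorem 1 gives $|S_{V_j}(\tau)u_j|\le C_jP_1$.

By Step 1 of Section 4 and scaling, $P_\tau*w_\tau\le C$. So (6) gives $|S_V(\tau)v_j|\le C_jw_1$. By Step 1 and Hölder's inequality, $\int_R|V|w_1\le C$ for every unit cube $R$.

The right side is therefore at most $C_jL_j^{-\alpha}$ in absolute value, where $C_j$ does not depend on the translations. Choose $L_j$ so large that this is at most $1$. Then $\|S_V(1)u_j\|_X\ge j-1$ for every $j$. ∎
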